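\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Quot}{\mathsf{Quot}}
\newcommand{\Z}{\mathsf Z}
\newcommand{\SD}{\mathsf{SD}}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cL}{\mathcal L}
\newcommand{\cD}{\mathcal D}
\newcommand{\cR}{\mathcal R}
\newcommand{\cN}{\mathcal N}
\newcommand{\cM}{\mathcal M}
\newcommand{\cB}{\mathcal B}
\newcommand{\vir}{\textnormal{vir}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Bun}{\operatorname{Bun}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

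\title{Strange duality for Quot schemes of curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct strange duality isomorphisms between spaces of sections of determinant line bundles on the Quot schemes of two vector bundles over a curve. The two spaces are the sections of rank one Ulrich sheaves on a single projective variety, and the determinant of the duality map is the Chow form of that variety.

For punctual Quot schemes, the variety is a higher secant variety of a scroll. Its degree is the common value of the Segre and Verlinde numbers matched by Arbesfeld, Johnson, Lim, Oprea and Pandharipande, which answers their question about the geometric meaning of these identities. For quotients of positive rank, the variety parametrizes homomorphisms of bounded rank, and for very stable bundles the duality holds in all but finitely many degrees. We also prove a sharp vanishing theorem for tautological complexes. It gives a Segre/Verlinde correspondence for every Quot scheme of a vector bundle on a curve.
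\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Overview}
Let $C$ be a nonsingular connected complex projective curve of genus $g$, and let $E$, $F$ be vector bundles on $C$ of ranks $N,r\geq1$. For $n\geq 1$, the sequences
$$0\to S\to E\to Q\to 0,\qquad \text{length }Q=n,$$
are parametrized by a nonsingular irreducible variety $\Quot(E,n)$ of dimension $Nn$. It carries the tautological bundle $F^{[n]}$ with fibers $H^0(Q\otimes F)$. For a line bundle $A$ of degree $g-1$, set
$$\cD_A=p^\star\det A^{[n]},$$
where $p:\Quot(E,n)\to C^{[n]}$ records the support divisor of $Q$.

Arbesfeld, Johnson, Lim, Oprea and Pandharipande \cite{AJLOP} found that the Segre and Verlinde numbers
\begin{equation}\label{numbers}
(-1)^{Nn}\int_{\Quot(E,n)}s(F^{[n]}),\qquad \chi\big(\Quot(E,n),\,\det F^{[n]}\otimes\cD_A\big)
\end{equation}
agree, and do not change when $E$ and $F$ are exchanged. Here $s=1/c$. In their setting $E$ is trivial, $F=L^{\oplus r}$, and $C$ is a canonical curve on a surface, with normal bundle $A$. By localization to $C$, the four numbers also equal four virtual invariants of the surface, up to the sign $(-1)^n$.

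This \emph{8-fold equivalence} was proved by comparing generating series. In \cite[Section 1.9]{AJLOP}, the authors ask for a geometric interpretation, and specifically for one enumerative problem solved by all four numbers on the curve. They also observe that the symmetry of the Verlinde numbers resembles strange duality.

We give the enumerative problem and construct the duality. We then show that both the duality and the Segre/Verlinde correspondence have counterparts for quotients of any rank.

Throughout, $A$ is a line bundle of degree $g-1$ with $H^0(A)=0$, and $A'=K_C\otimes A^{-1}$. The Euler characteristic in \eqref{numbers} is insensitive to this choice. Projective spaces and bundles parametrize lines.

\subsection{Punctual Quot schemes}\label{intro-punctual}
Consider the line bundles
$$\cL_n=\det F^{[n]}\otimes\cD_A\to\Quot(E,n),\qquad \cL_n'=\det E^{[n]}\otimes\cD_{A'}\to\Quot(F,n).$$
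The duality depends on a linear map
$$W\to H^0(E\otimes F),\qquad \dim W=n(N+r).$$
Let $S\subset E$ and $S'\subset F$ have colength $n$, with support divisors $\Gamma$ and $\Gamma'$. Then $S\otimes S'$ has colength $n(N+r)$ in $E\otimes F$. Define
\begin{equation}\label{sigma1}
\sigma_W(S,S')=\det\left(W\to H^0\left(\frac{E\otimes F}{S\otimes S'}\right)\right)\cdot\theta\big(A(\Gamma'-\Gamma)\big),
\end{equation}
where $\theta$ is the equation of the theta divisor in $\operatorname{Pic}^{g-1}(C)$. By Lemma \ref{det} below, $\sigma_W$ is a section of $\cL_n\boxtimes\cL_n'$. It induces
$$\SD_W:H^0(\Quot(E,n),\cL_n)^\vee\to H^0(\Quot(F,n),\cL_n').$$

Call $W$ \emph{generating} if $W\to H^0(Q\otimes F)$ is onto for every length $n$ quotient $Q$ of $E$. We will see that this condition is symmetric in $E$ and $F$. A general $W$ is generating as soon as the smallest Harder--Narasimhan slope satisfies $\mu_{\min}(E\otimes F)>2g-2+n$. An \emph{elementary functional} is a nonzero tensor $\xi\otimes\eta\in E_x^\vee\otimes F_x^\vee$ with $x\in C$. It acts on $W$ by evaluation at $x$.

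\begin{theorem}\label{t1}
Let $W$ be generating. Then $\SD_W$ is an isomorphism, and $\cL_n$, $\cL_n'$ have no higher cohomology. A general linear form on $W$ is a sum of $n$ elementary functionals in a finite number $\delta$ of ways, up to order, and
$$\delta=(-1)^{Nn}\int_{\Quot(E,n)}s(F^{[n]})=(-1)^{rn}\int_{\Quot(F,n)}s(E^{[n]})=h^0(\cL_n)=h^0(\cL_n').$$
The $\delta$ decompositions index bases in which $\SD_W$ is diagonal.
\end{theorem}

When $F$ is twisted by a line bundle, the numbers \eqref{numbers} vary polynomially in its degree. Theorem \ref{t1} therefore gives the numerical identities for all $E$ and $F$.

\subsection{Secant varieties}
A sheaf $\mathcal U$ on a projective variety $\Sigma$ of dimension $m$ is \emph{Ulrich} if its pushforward under a finite linear projection $\Sigma\to\PP^m$ is a trivial bundle. Equivalently, $\mathcal U(-j)$ is acyclic for $1\le j\le m$, see \cite[Proposition 2.1]{ES}. By \emph{acyclic} we always mean that all cohomology vanishes, including $H^0$. An Ulrich sheaf of rank one satisfies
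$$h^0(\mathcal U)=\deg\Sigma.$$
The Segre/Verlinde correspondence is an instance of this equality.

\begin{theorem}\label{t2}
Assume $\mu_{\min}(E\otimes F)>2g-2+2n$. Let $\Sigma$ be the closure of the union of the $n$-secant $(n-1)$-planes of the scroll
$$\PP(E^\vee)\times_C\PP(F^\vee)\subset\PP\big(H^0(E\otimes F)^\vee\big).$$
Then $\Sigma$ has dimension $n(N+r)-1$ and degree $\delta$. It carries two Ulrich sheaves of rank one, with spaces of sections $H^0(\cL_n)$ and $H^0(\cL_n')$. For subspaces $W\subset H^0(E\otimes F)$, the determinant of $\SD_W$ is the Chow form of $\Sigma$ evaluated at $\PP(W^\perp)$.
\end{theorem}

\begin{example}
Let $C=\PP^1$, $E=\cO$, $F=\cO(2n)$. Both Quot schemes are $\PP^n$, and both line bundles are $\cO(1)$. The subspace $W$ is the kernel of a linear form $\phi$ on $H^0(\cO(2n))$, and $\sigma_W(P,P')=\phi(PP')$ for binary forms $P,P'$ of degree $n$. Thus $\SD_W$ is the Hankel matrix of $\phi$. Theorem \ref{t2} becomes Sylvester's equation for the sums of $n$ powers of linear forms.
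\end{example}

\subsection{Quotients of arbitrary rank}\label{intro-rank}
For $1\le k\le N$, let $\Z=\Quot(E;k,d)$ parametrize the subsheaves $S\subset E$ of rank $k$ and degree $d$. Its expected dimension is
$$e=\chi(S^\vee\otimes Q)=k\deg E-Nd-k(N-k)(g-1).$$
Write $\cS$, $\cQ$ for the universal sheaves, $\pi$ for any projection with fiber $C$, and $\lambda(\,\cdot\,)=\det R\pi_\star(\,\cdot\,)$. For $\alpha\in K^0(C)$, set $\alpha^{[\Z]}=R\pi_\star(\cQ\otimes\alpha)$. Choose a bundle $S_0$ of rank $k$ and degree $d$, and define
\begin{equation}\label{R}
\cR_A(\cS)=\lambda(S_0^\vee\otimes\cS)\otimes\lambda(A\otimes\det\cS\otimes\det S_0^\vee)^{-1}.
\end{equation}
This line bundle does not depend on $S_0$.

The partner of $\Z$ is $\Z'=\Quot(F;k,-d)$, of expected dimension $e'$. We set
$$\cL=\det F^{[\Z]}\otimes\cR_A(\cS),\qquad \cL'=\det E^{[\Z']}\otimes\cR_A(\cS').$$
Assume $H^1(E\otimes F)=0$. For a subspace $W\subset H^0(E\otimes F)$ of dimension $w=\chi(Q\otimes^LQ')$, the expression
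\begin{equation}\label{sigma2}
\sigma_W(S,S')=\det\big(W\to R\Gamma(Q\otimes^LQ')\big)\cdot\theta(A\otimes\det S\otimes\det S')
\end{equation}
is a section of $\cL\boxtimes\cL'$, again by Lemma \ref{det}. We obtain
$$\SD_W:H^0(\Z,\cL)^\vee\to H^0(\Z',\cL').$$
The secant variety is replaced by
$$\Sigma_{k,d}=\overline{\{\phi:F^\vee\to E\ \text{ with image of rank $k$ and degree $d$}\}}\subset\PP\big(H^0(E\otimes F)\big).$$

\begin{theorem}\label{t3}
Fix bundles $E$, $F_0$ of ranks $N$, $r$, and fix $k$ with $1\le k\le N$ and $k<r$. There is a constant $c$ with the following property. Let $F=F_0\otimes L$ for a line bundle $L$. Suppose that $\Z$ is nonempty, reduced and of dimension $e$, and that $e'\geq c$. Then $H^1(E\otimes F)=0$, and:
\begin{itemize}
\item[(i)] $\Sigma_{k,d}$ has pure codimension $w$ and carries two Ulrich sheaves of rank one, with spaces of sections $H^0(\Z,\cL)$ and $H^0(\Z',\cL')$;
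\item[(ii)] $\det\SD_W$ is the Chow form of $\Sigma_{k,d}$ evaluated at $\PP(W)$. In particular, $\SD_W$ is an isomorphism if and only if $\PP(W)\cap\Sigma_{k,d}=\emptyset$.
\end{itemize}
\end{theorem}

For any $E$, the hypothesis on $\Z$ holds once $e$ is large. If $E$ is very stable, meaning that it has no nonzero nilpotent Higgs field, all the obstruction spaces $\Hom(Q,S\otimes K_C)^\vee$ vanish, and the hypothesis holds whenever $\Z\neq\emptyset$. General bundles are very stable for $g\geq2$ by \cite{La}.

Thus for very stable $E$, $F_0$ and $k<\min(N,r)$, we may apply the theorem in both directions. The duality then holds for all nonempty $\Z$, $\Z'$ outside finitely many values of $(e,e')$. Exceptions do occur. If $k=1$ and $e=e'=0$, the Quot schemes of general bundles consist of $N^g$ and $r^g$ points \cite{Ho}. We do not determine the optimal $c$.

The case $e=0$ of Theorem \ref{t3} contains the main step of the classical level-rank duality for theta functions, see Example \ref{classical}.

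\subsection{Vanishing and the Segre/Verlinde correspondence}
Both dualities rest on the following statement, in which the genus, the ranks and the degrees are arbitrary.

\begin{theorem}\label{t4}
Suppose $\Z=\Quot(E;k,d)$ has the expected dimension $e$. For $0\le j<e$ and all $G_1,\ldots,G_j\in D^b(C)$, the complex
$$\cR_A(\cS)\otimes R\pi_\star(\cS\otimes G_1)\otimes\cdots\otimes R\pi_\star(\cS\otimes G_j)$$
is acyclic. If $\Z\ne\emptyset$, the assertion fails for $j=e$.
\end{theorem}

On any $\Z$, put $\cD_A=K_\Z^{\vir}\otimes\cR_{A'}(\cS)^{-1}$. For punctual quotients, this agrees with the earlier definition by Lemma \ref{det}.

\begin{corollary}\label{sv}
For every $\Z=\Quot(E;k,d)$, of the expected dimension or not, and every $\alpha\in K^0(C)$,
$$\chi^{\vir}\big(\Z,\,\det\alpha^{[\Z]}\otimes\cD_A\big)=(-1)^e\int_{[\Z]^{\vir}}s(\alpha^{[\Z]}).$$
\end{corollary}

\subsection{Earlier work}
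The first case of the symmetry appears in \cite{OP}. The numerical identities of \cite{AJLOP} for punctual quotients were extended to nontrivial bundles in \cite{Bo,St}, by means of universal series. A Segre/Verlinde correspondence on the moduli space of stable bundles over a curve is proved in \cite{Ma}. Tautological bundles on punctual Quot schemes, without our twist, are studied in \cite{MN,OS}.

For $N=r=1$, the variety in Theorem \ref{t2} is a secant variety of $C$. In this case, rank one Ulrich sheaves and determinantal representations are due to Agostini, Kummer and Park \cite{AKP}, following \cite{AK}. Their work suggested looking for Ulrich sheaves here. The analogue of $\Sigma_{k,d}$ for vector spaces is the generic determinantal variety, which has a rank one Ulrich module by \cite{BRW}. The relation between Ulrich sheaves and Chow forms is due to Eisenbud and Schreyer \cite{ES}.

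Three devices are borrowed. Diagonalizing a duality map on the solutions of an enumerative problem is the method of Belkale \cite{Be} and Marian--Oprea \cite{MO2}. The extra theta factor in \eqref{sigma1} and \eqref{sigma2} is modeled on \cite{MO2}. Pairings with values in a relative dualizing sheaf were used to study Ulrich sheaves in \cite{HK}.

The arguments of \cite{Be,MO2}, like the criterion of \cite[Theorem 2.5]{AKP}, take the dimension of the space of sections as an input. Here that dimension is an output of the trace argument in Lemma \ref{trace}. No Verlinde formula or localization calculation is used.

\subsection{Plan of the paper}
Section \ref{s2} collects identities of determinants and dimension estimates. Section \ref{s3} constructs the Ulrich sheaves in arbitrary rank. From them, we deduce Theorem \ref{t4} and Corollary \ref{sv} in Section \ref{s4}. Theorems \ref{t1} and \ref{t2} are proved in Section \ref{s5}, and Theorem \ref{t3} in Section \ref{s6}.

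\section{Determinants and dimensions}\label{s2}

\subsection{Determinant line bundles}
Let $T$ be a quasiprojective scheme. We write products in $K^0(T\times C)$ without the tensor sign. The Deligne pairing of line bundles
$$\langle\ell,\ell'\rangle=\lambda\big((\ell-1)(\ell'-1)\big)$$
is bimultiplicative. By \cite[\S7]{De}, any two classes $a,b$ of rank zero satisfy
\begin{equation}\label{deligne}
\lambda(ab)\simeq\langle\det a,\det b\rangle.
\end{equation}
Taking $a=A(\ell-1)$ and $b=\ell'-1$ gives
\begin{equation}\label{cube}
\lambda(A\ell\ell')\simeq\lambda(A\ell)\otimes\lambda(A\ell')\otimes\langle\ell,\ell'\rangle.
\end{equation}
Serre duality gives $\lambda(A\ell)\simeq\lambda(A'\ell^{-1})$. Note that \eqref{R} makes sense for any family of vector bundles.

\begin{lemma}\label{det}
\begin{itemize}
\item[(i)] $\cR_A(\cS)$ is independent of $S_0$. For families $\cS$, $\cS'$ of bundles of rank $k$ and degrees $d$, $-d$,
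$$\lambda(\cS\cS')\otimes\lambda(A\det\cS\det\cS')^{-1}\simeq\cR_A(\cS)\otimes\cR_A(\cS').$$
\item[(ii)] Formulas \eqref{sigma1} and \eqref{sigma2} define sections of $\cL_n\boxtimes\cL_n'$ and $\cL\boxtimes\cL'$, linear in the Pl\"ucker coordinates of $W$.
\item[(iii)] On $\Z=\Quot(E,n)$, we have $K_\Z\otimes\cR_{A'}(\cS)^{-1}\simeq p^\star\det A^{[n]}$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Use the reference bundles $S_0$ and $S_0^\vee$. The isomorphism follows from \eqref{deligne} for $a=\cS-S_0$ and $b=\cS'-S_0^\vee$, combined with \eqref{cube}. Taking $\cS'$ to be an arbitrary constant family shows that $S_0$ is immaterial.

(ii) In the punctual case, let $\Gamma$, $\Gamma'$ also denote the universal support divisors. Since $EF-\cS\cS'=\cQ F+E\cQ'-\cQ\cQ'$, the first factor of \eqref{sigma1} is a section of
$$\det F^{[n]}\otimes\det E^{[n]}\otimes\langle\cO(\Gamma),\cO(\Gamma')\rangle^{-1}.$$
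The second is a section of
$$\lambda(A(\Gamma'-\Gamma))^{-1}\simeq\lambda(A(-\Gamma))^{-1}\otimes\lambda(A'(-\Gamma'))^{-1}\otimes\langle\cO(\Gamma),\cO(\Gamma')\rangle.$$
The pairings cancel, and $\lambda(A(-\Gamma))^{-1}\simeq\lambda(A|_\Gamma)=p^\star\det A^{[n]}$.

In \eqref{sigma2}, the sheaf $Q\otimes Q'$ is a quotient of $E\otimes F$, so it has no $H^1$. The cone of $W\otimes\cO\to R\pi_\star(\cQ\otimes^L\cQ')$ is therefore perfect, of rank zero and amplitude $[-1,0]$. Its determinant has a canonical section, which is nonzero exactly where $W\to R\Gamma(Q\otimes^LQ')$ is a quasi-isomorphism. This section is the first factor of \eqref{sigma2}. Its line bundle is
$$\lambda(\cQ\cQ')\simeq\det F^{[\Z]}\otimes\det E^{[\Z']}\otimes\lambda(\cS\cS'),$$
and we conclude by (i). Letting $W$ vary over the Grassmannian twists both line bundles by $\det W^\vee$, which gives the linearity.

(iii) Take $S_0\subset E$ of colength $n$, with support divisor $\Gamma_0$. We have $K_\Z=\lambda(\cS^\vee E)^{-1}\otimes\lambda(\cS^\vee\cS)$. By (i) for $\cS'=\cS^\vee$,
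$$K_\Z\otimes\cR_{A'}(\cS)^{-1}\simeq\lambda\big(\cS^\vee(S_0-E)\big)\otimes\lambda\big(A'(\Gamma-\Gamma_0)\big)^{-1}.$$
The first factor is $\langle\cO(\Gamma),\cO(-\Gamma_0)\rangle$ by \eqref{deligne}. By \eqref{cube}, the product is $\lambda(A'(\Gamma))^{-1}\simeq\lambda(A(-\Gamma))^{-1}$.
\end{proof}

\subsection{The standard embedding}\label{embedding}
Let $E_1=E(D)$ for an effective divisor $D$, and let $\Z_1=\Quot(E_1;k,d)$, of expected dimension $e_1$. Then $\Z\subset\Z_1$ is the zero scheme of a section of the vector bundle
$$\cN=\pi_\star(\cS^\vee\otimes E_1/E),\qquad \text{rank }\cN=e_1-e.$$
For $\deg D\gg0$, the scheme $\Z_1$ is nonsingular of dimension $e_1$ along $\Z$. This presentation induces the usual obstruction theory \cite{MO1}, so the Koszul complex $\wedge^\bullet\cN^\vee$ represents $\cO_\Z^{\vir}$.

In particular, every component of $\Z$ has dimension at least $e$. If $\dim\Z=e$, the Koszul complex resolves $\cO_\Z$, and $\Z$ is a local complete intersection with dualizing sheaf $K_\Z=\lambda(\cS^\vee\cQ)^{-1}$.

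\subsection{Dimension estimates}
Set $a_E=h^1(\End E)$. For every subsheaf $S\subset E$, the space $\Ext^1(S,E)$ is a quotient of $\Ext^1(E,E)$. Hence
\begin{equation}\label{h0}
h^0(S^\vee\otimes E)\le\chi(S^\vee\otimes E)+a_E.
\end{equation}
The stack $\Bun_{k,d}$ of vector bundles is smooth and irreducible of dimension $-\chi(S^\vee\otimes S)$. Let $\cB_\gamma$ be the open substack where $\mu_{\max}-\mu_{\min}\le\gamma$.

\begin{lemma}\label{dim}
\begin{itemize}
\item[(i)] The flags $I\subset S\subset E$, with $S\in\Z$ and $I$ of fixed rank and degree, form a family of dimension at most $e+\chi(I^\vee\otimes S/I)+a_E$.
\item[(ii)] The locus in $\Z$ where $S\notin\cB_\gamma$ has dimension at most $e+a_E+k^2-\gamma$.
\item[(iii)] Fix $E$, $k$ and $\gamma>a_E+k^2$, and let $e$ be large. Then $\Z$ is integral of dimension $e$. Every $S\in\cB_\gamma$ embeds in $E$, and $S^\vee\otimes E$ is globally generated with $H^1=0$.
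\end{itemize}
\end{lemma}

Part (iii) is known from \cite{BDW,PR}. We include the argument since it is short.

\begin{proof}
(i) Consider the stack of filtered sheaves on $C$ with graded pieces $G_1,G_2,G_3$ of fixed ranks and degrees. It is an iterated vector bundle stack over the product of the stacks of the $G_i$, and has dimension $-\sum_{i\geq j}\chi(G_i,G_j)$. The flags in $E$, modulo $\operatorname{Aut}E$, form a locally closed substack. Adding $\dim\operatorname{Aut}E=\chi(E,E)+a_E$ yields the bound $\sum_{i<j}\chi(G_i,G_j)+a_E$, as claimed.

(ii) A Harder--Narasimhan stratum of $\Bun_{k,d}$ has codimension
$$\sum_{i<j}k_ik_j(\mu_i-\mu_j+g-1)\geq\mu_{\max}-\mu_{\min}-k^2.$$
The fibers of $\Z\to\Bun_{k,d}$ are bounded by \eqref{h0}.

(iii) For $e$ large and $S\in\cB_\gamma$, we have $\mu_{\min}(S^\vee\otimes E)>2g-1$. Thus $S^\vee\otimes E$ is globally generated with $H^1=0$, and a general map $S\to E$ is injective. The preimage of $\cB_\gamma$ in $\Z$ is open in a vector bundle over $\cB_\gamma$, so it is nonsingular and irreducible of dimension $e$. It is dense by (ii). Being a generically reduced local complete intersection, $\Z$ is reduced.
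\end{proof}

\section{Ulrich sheaves}\label{s3}

\subsection{Three criteria}
The first lemma turns a lower bound on two spaces of sections into an equality.

\begin{lemma}\label{trace}
Let $Y$ be a reduced quasiprojective Gorenstein scheme of pure dimension $m$. Let $\tau:Y\to\PP^m$ be dominant on each component, and proper over an open set $\Omega$ whose complement has codimension at least $2$. Let $U$, $U'$ be line bundles with
$$U\otimes U'\simeq K_Y\otimes\tau^\star K_{\PP^m}^{-1}.$$
Assume that the restriction maps from $H^0(Y,U)$ and $H^0(Y,U')$ to a general fiber of $\tau$ are surjective. Then they are bijective, and
$$\tau_\star U\simeq H^0(Y,U)\otimes\cO_{\PP^m},\qquad\tau_\star U'\simeq H^0(Y,U')\otimes\cO_{\PP^m}.$$
\end{lemma}

\begin{proof}
Over $\Omega$, duality provides a trace $\operatorname{tr}:\tau_\star(U\otimes U')\to\cO$. For global sections $u$, $u'$, the function $\operatorname{tr}(uu')$ is regular on $\Omega$, hence equal to a constant $b(u,u')$. Over a dense open set $\Omega_0\subset\Omega$, the map $\tau$ is finite \'etale and the assumed surjectivity holds. There
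$$b(u,u')=\sum_{y\in\tau^{-1}(t)}u(y)u'(y)\qquad\text{for every }t\in\Omega_0.$$
If $u$ vanishes on one such fiber, then $b(u,\cdot)=0$. Surjectivity for $U'$ now forces $u$ to vanish on all these fibers, so $u=0$. The same applies to $U'$. Thus both restriction maps are bijective, and $b$ is a perfect pairing.

To a local section $u$ of $\tau_\star U$, assign the map $u'\mapsto\operatorname{tr}(uu')$ on $H^0(Y,U')$. These functions extend across $\PP^m\smallsetminus\Omega$. Since $b$ is perfect, we obtain a left inverse to $H^0(Y,U)\otimes\cO\to\tau_\star U$. The complementary summand is torsion free of rank zero, so it vanishes. The argument for $U'$ is the same.
\end{proof}

\begin{lemma}\label{beil}
Let $T$ be projective of pure dimension $e$, let $V\subset H\otimes\cO_T$ be a subbundle of rank $\rho\geq1$ of a trivial bundle, and let $M$ be a line bundle. Set $m=e+\rho-1$ and $U=M\otimes\det V^{-1}$. The following are equivalent:
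\begin{itemize}
\item[(a)] $U(-j)$ is acyclic on $\PP(V)$ for $1\le j\le m$;
\item[(b)] $M\otimes\Sym^iV$ is acyclic on $T$ for $0\le i<e$.
\end{itemize}
If they hold and $\dim H=m+1$, the map $\tau:\PP(V)\to\PP(H)$ satisfies $R\tau_\star U\simeq H^0(T,U)\otimes\cO$. In particular, $U$ has no higher cohomology, and its sections restrict bijectively to a general fiber of $\tau$.
\end{lemma}

\begin{proof}
The derived pushforward of $U(-j)$ to $T$ vanishes for $0<j<\rho$. For $j=\rho+i$, it is $M\otimes\Sym^iV[1-\rho]$. This gives the equivalence. By (a) and Beilinson's theorem, $R\tau_\star U\simeq R\Gamma(T,U)\otimes\cO$. The general fiber of $\tau$ is finite, possibly empty, so this complex lies in degree zero.
\end{proof}

\begin{lemma}\label{chow}
Let $\Sigma\subset\PP(H)$ be reduced of pure dimension $m$ and degree $\delta$. Let $\sigma_\Lambda$ be a $\delta\times\delta$ matrix, linear in the Pl\"ucker coordinates of a subspace $\Lambda\subset\PP(H)$ of codimension $m+1$. Suppose $\sigma_\Lambda$ is invertible for some $\Lambda$, and singular whenever $\Lambda$ meets a fixed dense open subset of $\Sigma$. Then $\det\sigma_\Lambda$ is the Chow form of $\Sigma$.
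\end{lemma}

\begin{proof}
The determinant is a nonzero form of degree $\delta$. It vanishes on the Chow divisor, which is reduced of degree $\delta$.
\end{proof}

\subsection{Homomorphisms of rank $k$}\label{setup}
We use the notation of Section \ref{intro-rank}, and write $H=H^0(E\otimes F)$. Assume:
\begin{itemize}
\item[(H1)] $k<r$, $H^1(E\otimes F)=0$, and $\Z$ is nonempty and reduced of dimension $e$;
\item[(H2)] on a dense open set $\Z_0\subset\Z$, the bundle $S\otimes F$ is globally generated with $H^1=0$.
\end{itemize}
Set $\rho=\chi(S\otimes F)$ and $m=e+\rho-1$. Then
\begin{equation}\label{m}
m+1=e+e'+\chi(S\otimes S^\vee)=\dim H-w.
\end{equation}
Consider the projective scheme
$$\overline Y=\{(S,[\phi])\in\Z\times\PP(H):\ \phi\in H^0(S\otimes F)\},\qquad f:\overline Y\to\PP(H).$$
It is cut out by a section of the bundle $F^{[\Z]}(1)$, so its components have dimension at least $m$. Over $\Z_0$, it is the projectivization of $V=\pi_\star(\cS\otimes F)$.

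Let $Y\subset\overline Y$ be the open set where $S\in\Z_0$ and $\phi$ has generic rank $k$. It is a reduced local complete intersection of pure dimension $m$, and maps onto $\Z_0$. At a point of $Y$, the tensor $\phi$ defines an injection $S^\vee\to F$. We obtain a morphism
$$q':Y\to\Z',\qquad q'^\star\cS'=\cS^\vee(-1).$$
Let $U$, $U'$ be the pullbacks of $\cL$, $\cL'$ to $Y$, and let $\Sigma=\overline{f(Y)}$. Our last assumption is
\begin{itemize}
\item[(H3)] $\dim\big(\Sigma\cap f(\overline Y\smallsetminus Y)\big)\le m-2$.
\end{itemize}

If $\Z_0=\Z$, then (H3) is automatic. Indeed, $H^0(S\otimes F)$ surjects onto the space of $k\times r$ matrices $(S\otimes F)_x$, so $\overline Y\smallsetminus Y$ has codimension at least $r-k+1\geq2$.

\begin{proposition}\label{main}
Assume \textnormal{(H1)--(H3)}. Then $f:Y\to\Sigma$ is birational, and the pushforwards of $U$, $U'$ are Ulrich sheaves of rank one. If moreover
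\begin{equation}\label{inj}
q'^\star:H^0(\Z',\cL')\to H^0(Y,U')\quad\text{is injective,}
\end{equation}
then their spaces of sections are $H^0(\Z,\cL)$ and $H^0(\Z',\cL')$, and $\det\SD_W$ is the Chow form of $\Sigma$.
\end{proposition}

\begin{proof}
By (H2) and $r-k+1>\dim C$, the map $\phi:F^\vee\to S$ is surjective for all points of a dense open set $Y^\circ\subset Y$. There $\phi$ determines $S$, so $f$ is birational. By \eqref{m}, we can choose $W$ with $\PP(W)\cap\Sigma=\emptyset$. Let
$$\tau:Y\to\Sigma\to\PP(H/W)=\PP^m$$
be the composition of $f$ with the finite projection from $W$. By (H3), $\tau$ is proper outside a subset of codimension $2$. We verify the other hypotheses of Lemma \ref{trace}.

\smallskip\noindent{\it Step 1: the canonical bundle.}
Apply Lemma \ref{det}(i) to $\cS$ and $\cS^\vee(-1)$. The theta factor is trivial, since $A$ is acyclic. As $\det E^{[\Z']}\simeq\lambda(E\cS')^{-1}$ and $e=\chi(S^\vee\otimes E)-\chi(S^\vee\otimes S)$, we find
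\begin{equation}\label{Uprime}
U'\simeq\lambda(\cS^\vee E)^{-1}\otimes\lambda(\cS^\vee\cS)\otimes\cR_A(\cS)^{-1}\otimes\cO(e).
\end{equation}
On the other hand, $U=\det V^{-1}\otimes\cR_A(\cS)$ and $K_Y=K_\Z\otimes\det V^{-1}\otimes\cO(-\rho)$. Therefore $U\otimes U'\simeq K_Y(m+1)$.

\smallskip\noindent{\it Step 2: the diagonal matrix.}
A general fiber of $\tau$ consists of points $(S_i,[\phi_i])\in Y^\circ$ at which $\tau$ is \'etale. Let $S_i'$ be their images in $\Z'$. Scale the $\phi_i$ to be congruent modulo $W$. We claim that
\begin{equation}\label{diag}
\sigma_W(S_i,S_j')\neq0\iff i=j.
\end{equation}
If $i\neq j$, then $\phi_i-\phi_j$ is a nonzero element of $W$. It maps to zero in $R\Gamma(Q_i\otimes^LQ_j')$, because $\phi_i\in H^0(S_i\otimes F)$ and $\phi_j\in H^0(E\otimes S_j')$. So the determinant in \eqref{sigma2} vanishes.

Let $i=j$, and drop the index. The theta factor is $\theta(A)\neq0$. Since $F^\vee\to S$ is onto, $Q'$ is locally free. Hence $R\Gamma(Q\otimes^LQ')=H^0(Q\otimes Q')$, and there is an exact sequence
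$$0\to\Hom(S,Q)\xrightarrow{\,v\mapsto(v\otimes1)\phi\,}H^0(Q\otimes F)\to H^0(Q\otimes Q').$$
Suppose $\psi\in W$ maps to zero in $H^0(Q\otimes Q')$. Its image in $H^0(Q\otimes F)$ is then $(v\otimes1)\phi$ for some $v$. This says that $(v,\psi)\in T_S\Z\oplus H$ is tangent at $(S,\phi)$ to the total space of $V$. The map from that total space to $H/W$ is \'etale at $(S,\phi)$, and its differential kills $(v,\psi)$. Thus $\psi=0$, which proves \eqref{diag}.

\smallskip\noindent{\it Step 3: conclusion.}
By \eqref{diag}, the sections $\sigma_W(\cdot,S_j')$ of $\cL$ and $\sigma_W(S_i,\cdot)$ of $\cL'$ restrict to bases on the fiber. Lemma \ref{trace} shows that $\tau_\star U$ and $\tau_\star U'$ are trivial bundles. So $f_\star U$ and $f_\star U'$ are coherent and Ulrich. The lemma also shows that the pullback maps
$$H^0(\Z,\cL)\to H^0(Y,U),\qquad H^0(\Z',\cL')\to H^0(Y,U')$$
are onto. The first is injective, since $\Z$ is reduced and $\Z_0$ is dense.

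Under \eqref{inj}, both spaces have dimension $\deg\Sigma$, and $\SD_W$ is invertible by \eqref{diag}. Finally, let $(S,[\phi])$ be a general point of any component of $Y$, and now take $W$ to be any subspace containing $\phi$. Then $\sigma_W(S,\cdot)=0$. Evaluation at $S$ is a nonzero element of $H^0(\Z,\cL)^\vee$ in the kernel of $\SD_W$. Lemma \ref{chow} completes the proof.
\end{proof}

\section{Vanishing and the Segre/Verlinde correspondence}\label{s4}

\subsection{Vanishing}
We write $\cR=\cR_A(\cS)$.

\begin{proof}[Proof of Theorem \ref{t4}]
Assume first that $\Z$ is integral. Choose a very ample line bundle $L$ such that $H^1(E\otimes L)=0$, and such that $S\otimes L$ is globally generated with $H^1=0$ for all $S\in\Z$. Set
$$G=L\oplus L^2,\qquad V_1=\pi_\star(\cS\otimes G),\qquad F=G^{\oplus t},$$
where $t$ will be large. Then (H1)--(H3) hold with $\Z_0=\Z$. We have $V=V_1^{\oplus t}$ and $\overline Y=\PP(V)$. Let $\overline U$ be the pullback of $\cL=\cR\otimes(\det V_1)^{-t}$ to $\overline Y$. Since $\overline Y$ is Cohen--Macaulay and $\overline Y\smallsetminus Y$ has codimension at least $2$, the sheaf $f_\star\overline U=f_\star U$ is Ulrich by Proposition \ref{main}.

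We claim that $R^if_\star\overline U=0$ for $i>0$ when $t$ is large. The subbundle $V_1\subset H^0(E\otimes G)\otimes\cO$ defines a morphism $\iota$ from $\Z$ to a Grassmannian $\mathsf{Gr}$. It is injective, hence finite. Take a left resolution of $\iota_\star\cR$ by sums of line bundles $\cO(-b)$. Choose $t$ larger than every $b$ occurring in the first $\dim\mathsf{Gr}+1$ terms. By Bott's theorem, a Schur functor of the dual tautological subbundle has no higher cohomology after any nonnegative twist. Consequently
$$H^i\big(\Z,\ \cR\otimes(\det V_1)^{-t}\otimes\mathbf S_\nu V_1^\vee\big)=0$$
for all $i>0$ and all partitions $\nu$. Each $\Sym^lV^\vee$ is a sum of such Schur functors. So $\overline U(l)$ has no higher cohomology for $l\geq0$, and the claim follows from Serre's theorems.

Thus $\overline U(-j)$ is acyclic for $1\le j\le m$. By Lemma \ref{beil}, $\cR\otimes\Sym^j(V_1^{\oplus t})$ is acyclic for $j<e$. For $t\geq e$, this bundle has $\cR\otimes V_1^{\otimes j}$ as a direct summand. The theorem therefore holds when all $G_i=G$. Now $G$ generates $D^b(C)$ under shifts, cones and direct summands \cite[Theorem 4]{Or}. Replacing one $G_i$ at a time gives the theorem for integral $\Z$.

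In general, use the embedding $\Z\subset\Z_1$ of Section \ref{embedding}. By Lemma \ref{dim}, we may take $\Z_1$ integral of dimension $e_1$. By Serre duality, $\cN^\vee=R\pi_\star(\cS\otimes G_0)$ for some $G_0\in D^b(C)$. The Koszul term $\wedge^i\cN^\vee$ is a summand of $(\cN^\vee)^{\otimes i}$, and
$$j+i<e+\text{rank }\cN=e_1.$$
So every term of the Koszul resolution of our complex is acyclic on $\Z_1$.

For sharpness, take $V_1$ as above. The vanishing for $j<e$ and Riemann--Roch give
$$\chi(\cR\otimes V_1^{\otimes e})=\chi\big(\cR\otimes(V_1-\text{rank }V_1)^{e}\big)=\int_\Z c_1(V_1)^e.$$
This is nonzero because $\det V_1^\vee$ is ample.
\end{proof}

\subsection{The correspondence}

\begin{proof}[Proof of Corollary \ref{sv}]
Both sides vanish if $e<0$. Otherwise, embed $\Z\subset\Z_1$ as above. Write $\alpha$ as a difference of very positive bundles. Then $R\pi_\star(\cS\otimes\alpha)=V_+-V_-$, where $V_\pm$ are vector bundles on $\Z_1$ of the form $R\pi_\star(\cS\otimes G_\pm)$. The rank zero class
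$$y=\alpha^{[\Z]}-\text{rank }\alpha^{[\Z]}$$
differs from $V_--V_+$ by an integer. By the splitting principle, the $\gamma$-operations satisfy
$$\operatorname{ch}(\det y)=\sum_{j\geq0}\operatorname{ch}\gamma^j(y),\qquad\operatorname{ch}\gamma^j(y)=c_j(y)+\text{terms of higher degree}.$$

The class $\gamma^j(y)$ is an integral combination of bundles $\wedge^aV_-\otimes\Sym^bV_+$ with $a+b\le j$. Theorem \ref{t4} on $\Z_1$ and the Koszul description of $\cO_\Z^{\vir}$ give $\chi^{\vir}(\Z,\cR\otimes\gamma^j(y))=0$ for $j<e$. By virtual Riemann--Roch \cite{FG}, the terms with $j>e$ vanish for degree reasons, and the term $j=e$ gives
\begin{equation}\label{chern}
\chi^{\vir}\big(\Z,\,\det\alpha^{[\Z]}\otimes\cR_A(\cS)\big)=\int_{[\Z]^{\vir}}c(\alpha^{[\Z]}).
\end{equation}
Apply \eqref{chern} to $-\alpha$ and $A'$. The corollary follows from virtual Serre duality $\chi^{\vir}(M)=(-1)^e\chi^{\vir}(M^\vee\otimes K^{\vir})$, see \cite{FG}.
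\end{proof}

\section{Punctual quotients}\label{s5}

\subsection{Functionals of finite rank}
Consider the vector space
$$\Phi=\bigcup_DH^0(E\otimes F|_D)^\vee,$$
where $D$ runs over the effective divisors on $C$. An element $\phi$ defines a bilinear form on $H^0(E|_D)\times H^0(F|_D)$. Its left and right kernels are $\cO_D$-submodules. Their preimages
$$S_\phi\subset E,\qquad S'_\phi\subset F$$
do not depend on $D$. Both have colength equal to the rank of the form, which we call the rank of $\phi$.

A functional $\phi$ factors through $H^0(E/S\otimes F)$ exactly when $S\subset S_\phi$. Hence $W$ is generating if and only if no nonzero $\phi$ of rank at most $n$ vanishes on $W$. This shows that the condition is symmetric in $E$ and $F$.

Set $m=n(N+r)-1$, and consider the irreducible $m$-dimensional varieties
$$Y=\PP\big((F^{[n]})^\vee\big)\to\Quot(E,n),\qquad Y'=\PP\big((E^{[n]})^\vee\big)\to\Quot(F,n).$$
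The points of $Y$ are the pairs $(S,[\phi])$ with $S\subset S_\phi$, and similarly for $Y'$. The two varieties share a dense open subset $Y^\circ$. It parametrizes, up to scalar, the sums
$$\phi=\xi_1\otimes\eta_1+\ldots+\xi_n\otimes\eta_n$$
of elementary functionals at distinct points of $C$. There $S=S_\phi$ and $S'=S'_\phi$.

\subsection{The duality}

\begin{proof}[Proof of Theorem \ref{t1}]
Since $W$ is generating, restriction of functionals defines morphisms
$$\tau:Y\to\PP(W^\vee)=\PP^m,\qquad\tau':Y'\to\PP^m,$$
which agree on $Y^\circ$. Their general fibers lie in $Y^\circ$. Both fibers therefore consist of the same $\delta$ reduced points, and these are the decompositions in the statement. Computing $\delta=\int c_1(\cO(1))^m$ on $Y$ and on $Y'$ gives the two Segre integrals.

By Lemma \ref{det}(iii), the bundle $\cD_A\otimes\Sym^i(F^{[n]})^\vee$ is Serre dual to a summand of $\cR_{A'}(\cS)\otimes(F^{[n]})^{\otimes i}$. The latter is acyclic for $i<Nn$, by Theorem \ref{t4} and the triangle
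$$R\pi_\star(\cS\otimes F)\to R\Gamma(E\otimes F)\otimes\cO\to F^{[n]}.$$
Lemma \ref{beil} applies with $V=(F^{[n]})^\vee$ and $M=\cD_A$, and likewise on the other side. We obtain
\begin{equation}\label{triv}
R\tau_\star\cL_n\simeq H^0(\cL_n)\otimes\cO,\qquad R\tau'_\star\cL_n'\simeq H^0(\cL_n')\otimes\cO.
\end{equation}
Thus the higher cohomology vanishes, and both spaces of sections restrict bijectively to a general fiber $\{[\phi_1],\ldots,[\phi_\delta]\}$. In the resulting bases, $\SD_W$ has the matrix $\sigma_W(S_{\phi_i},S'_{\phi_j})$.

Scale the $\phi_i$ so that they agree on $W$. Both $\phi_i$ and $\phi_j$ annihilate $S_{\phi_i}\otimes S'_{\phi_j}$. For $i\neq j$, their difference is a nonzero functional on the target of the map in \eqref{sigma1}, and it kills the image of $W$. So the off-diagonal entries vanish.

Consider a diagonal entry, with $\phi=\phi_i$. Here $\Gamma=\Gamma'$, so the theta factor is nonzero. At a point of $\Gamma$, choose a coordinate $z$ and frames of $E$ and $F$. Sections of $E\otimes F$ become matrices $(u_{ab}(z))$, and we may arrange that the summand of $\phi$ at this point is $u_{11}(0)$. The annihilator of $S_\phi\otimes S_\phi'$ at this point has the basis
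$$u_{11}(0),\qquad \frac{du_{11}}{dz}(0),\qquad u_{a1}(0)\ \ (a>1),\qquad u_{1b}(0)\ \ (b>1).$$
It is also the tangent space to the variety of elementary functionals $u\mapsto\sum\xi_a\eta_bu_{ab}(z)$. Summing over $\Gamma$, the transpose of the map in \eqref{sigma1} is the differential at $\phi$ of the map from the cone over $Y^\circ$ to $W^\vee$. It is invertible, since $\tau$ is \'etale along a general fiber.
\end{proof}

\subsection{The Chow form}

\begin{proof}[Proof of Theorem \ref{t2}]
A functional of rank at most $2n$ factors through $H^0(E\otimes F|_D)$ with $\deg D\le2n$. The slope hypothesis gives $H^1(E\otimes F(-D))=0$. Hence distinct functionals of rank at most $n$ remain distinct on $H=H^0(E\otimes F)$. It follows that $Y$ and $Y'$ map birationally onto $\Sigma\subset\PP(H^\vee)$, and that $\dim\Sigma=m$.

A subspace $W\subset H$ is generating exactly when $\PP(W^\perp)\cap\Sigma=\emptyset$. In that case, $\tau$ and $\tau'$ factor through the finite projection $\Sigma\to\PP(W^\vee)$. So $\deg\Sigma=\delta$, and by \eqref{triv} the pushforwards of $\cL_n$ from $Y$ and of $\cL_n'$ from $Y'$ are Ulrich of rank one.

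Let $(S,[\phi])\in Y$ be general, and suppose instead that $\phi$ vanishes on $W$. Then $\sigma_W(S,\cdot)=0$, while evaluation at $S$ is nonzero on $H^0(\cL_n)$. Thus $\SD_W$ is singular. We conclude by Theorem \ref{t1} and Lemma \ref{chow}.
\end{proof}

\section{Quotients of arbitrary rank}\label{s6}

\subsection{Overview}
We now prove Theorem \ref{t3}, using the notation of Section \ref{setup}. Put
$$a=a_E+a_F,\qquad\gamma=a+k^2+2.$$
These numbers do not depend on the twist $L$, and neither does the lower bound on $e'$ required by Lemma \ref{dim}(iii) for $F$. The sum $e/N+e'/r$ equals $k\deg L$ plus a constant. So $e\geq0$ and $e'\gg0$ force $\deg L\gg0$, and (H1) holds.

By Proposition \ref{main}, it remains to check (H2), (H3), the injectivity \eqref{inj}, and the equality $\Sigma=\Sigma_{k,d}$. The last holds as soon as $Y$ is dense in the open subset of $\overline Y$ where $\phi$ has rank $k$.

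We first find $c_1$ such that all of this holds for $e,e'\geq c_1$. Only finitely many $d$ satisfy $0\le e<c_1$, and we then treat each of them for $e'\gg0$.

\subsection{Both dimensions large}\label{large}
Let $\Z_0$ be the locus where $S\in\cB_\gamma$. For $e$, $e'$ large, Lemma \ref{dim}(iii) applied to $E$ and $F$ gives (H2) and shows that $\Z'$ is integral. If $S'\in\Z'$ lies in $\cB_\gamma$, then $S'^\vee$ embeds in $E$, so $S'$ is in the image of $q'$. Hence $q'$ is dominant and \eqref{inj} holds.

Consider the points of $\overline Y\smallsetminus Y$ where $\phi$ has rank $k$. Here $S\notin\cB_\gamma$ and $S^\vee$ embeds in $F$. By Lemma \ref{dim}(ii) and \eqref{h0}, they form a set of dimension at most
$$(e+a_E+k^2-\gamma)+(\rho+a_F-1)=m-2.$$
Since all components of $\overline Y$ have dimension at least $m$, this also shows $\Sigma=\Sigma_{k,d}$.

For (H3), we still have to bound the set of $[\phi]\in\Sigma$ of generic rank $j<k$. Let
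$$I=\phi(F^\vee)\subset E,\qquad I'=\phi(E^\vee)\subset F.$$
Then $I'$ is a subsheaf of $I^\vee$ of the same rank, so $\deg I+\deg I'\le0$. Because $\Z$ and $\Z'$ are proper and $[\phi]$ lies in the closure of $f(Y)$, there are $S\in\Z$ and $S'\in\Z'$ with $I\subset S$ and $I'\subset S'$. The classes $u=S-I$ and $u'=S'-I'$ have rank $k-j$, and
\begin{equation}\label{uu}
\deg u+\deg u'\geq0.
\end{equation}

Fix $j$ and the degrees of $I$ and $I'$. The map $\phi$ is determined by the flag $I\subset S\subset E$ and a surjection $F^\vee\to I$. The existence of the surjection gives $h^1(I\otimes F)\le a_F$. Numerically, $F=I^\vee+u^\vee+Q'$. By Lemma \ref{dim}(i), our set of $[\phi]$ has dimension at most
$$e+\chi(I^\vee u)+\chi(IF)+a-1=m+a-\chi(uu^\vee)-\chi(uQ').$$
By \eqref{m}, the number $m$ is symmetric in $E$ and $F$, so the same bound holds with $u'$, $Q$ in place of $u$, $Q'$. The dimension is therefore at most
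\begin{equation}\label{bound}
m+a+k^2g-\max\big(\chi(uQ'),\chi(u'Q)\big).
\end{equation}
Riemann--Roch gives
\begin{align*}
\chi(uQ')&=(k-j)\chi(Q')+(r-k)\deg u,& e'&=k\chi(Q')+(r-k)d,\\
\chi(u'Q)&=(k-j)\chi(Q)+(N-k)\deg u',& e&=k\chi(Q)-(N-k)d.
\end{align*}
Together with \eqref{uu}, this yields
$$(N-k)\chi(uQ')+(r-k)\chi(u'Q)\geq\frac{k-j}{k}\big((N-k)e'+(r-k)e\big).$$
Hence the maximum in \eqref{bound} is at least $\min(e,e')/k$. Once $\min(e,e')\geq k(a+k^2g+2)$, the bound is at most $m-2$. This proves (H3).

\subsection{One dimension fixed}
Now fix $d$. The map $q'$ need not be dominant, and we use Theorem \ref{t4} in its place. Choose the embedding $\Z\subset\Z_1$ of Section \ref{embedding} so that Lemma \ref{dim}(iii) applies to $\Z_1$. Take $\deg L$ so large that the same lemma applies to $\Z'$, and that $S\otimes F$ is globally generated with $H^1=0$ for all $S\in\Z_1$. Then (H2), (H3) and $\Sigma=\Sigma_{k,d}$ hold with $\Z_0=\Z$. Only \eqref{inj} remains.

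The bundle $V$ is defined on all of $\Z_1$. Let $Y_1\subset\PP_{\Z_1}(V)$ be the locus where $\phi$ has rank $k$. Its complement has codimension at least $2$. The map $q'$ extends to $Y_1\to\Z'$, which is dominant by the argument of Section \ref{large}. Formula \eqref{Uprime} remains valid on $Y_1$. Since $\det\cN=\lambda(\cS^\vee E_1)\otimes\lambda(\cS^\vee E)^{-1}$, it says that $\cL'$ pulls back to $\cM(e)$, where
$$\cM=K_{\Z_1}\otimes\det\cN\otimes\cR_A(\cS)^{-1}.$$
As $\Z_1$ is Cohen--Macaulay, we obtain
$$H^0(\Z',\cL')\hookrightarrow H^0(Y_1,\cM(e))=H^0(\Z_1,\cM\otimes\Sym^eV^\vee).$$

We restrict to $\Z$ using the Koszul resolution. The term $\cM\otimes\Sym^eV^\vee\otimes\wedge^i\cN^\vee$ is Serre dual to
$$\cR_A(\cS)\otimes\Sym^eV\otimes\wedge^{e_1-e-i}\cN^\vee.$$
This is a summand of a product with $e_1-i$ tautological factors. By Theorem \ref{t4}, it is acyclic for $i\geq1$. Therefore
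$$H^0(\Z_1,\cM\otimes\Sym^eV^\vee)\simeq H^0(\Z,\cM\otimes\Sym^eV^\vee)=H^0(Y,U').$$
This proves \eqref{inj} and completes the proof of Theorem \ref{t3}.\qed

\medskip
In this last range $\overline Y=\PP(V)$, so the common dimension of the two spaces of sections is
$$\deg\Sigma_{k,d}=\int_\Z s(V)=\int_\Z c(F^{[\Z]}).$$

\begin{example}\label{classical}
Suppose $k<N$, $e=0$, and $\Z$ consists of reduced points $S_1,\ldots,S_\delta$, with quotients $Q_1,\ldots,Q_\delta$. On $\Bun_{k,-d}$, consider the line bundle
$$\Theta=\lambda(Q_i\,\cS')^{-1}\otimes\lambda(A\det S_i\det\cS')^{-1}.$$
It is independent of $i$ by Lemma \ref{det}(i). It is the theta bundle of level $N-k$ twisted by a theta bundle from the Jacobian, as in \cite{MO2}, and its pullback to $\Z'$ is $\cL'$. For $e'$ large, $\Z'$ dominates $\Bun_{k,-d}$. Theorem \ref{t3} then gives
$$h^0(\Bun_{k,-d},\Theta)\le h^0(\Z',\cL')=h^0(\Z,\cL)=\delta.$$

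Each index $i$ provides a canonical section of $\Theta$. It vanishes at $S_j^\vee$ exactly when $j\neq i$, since $\Hom(S_j,Q_i)\neq0$ exactly in that case. These $\delta$ sections are therefore a basis of $H^0(\Theta)$. A basis of this kind is what yields the level-rank duality in \cite{MO2}, where the equality $h^0(\Theta)=\delta$ comes from comparing the Verlinde and Vafa--Intriligator formulas. Here it is obtained without evaluating either side.
\end{example}

\end{document}
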